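\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{st}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation) #1.}\ \itshape}{\par\medskip}
\newenvironment{rk}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation) #1.}\ }{\par\medskip}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\fp}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}\newcommand{\I}{\mathcal I}\newcommand{\K}{\mathcal K}\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathfrak h}\newcommand{\ft}{\mathfrak t}
\newcommand{\La}{\Lambda}\newcommand{\ep}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\Out}{\mathrm{Out}}
\begin{document}

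\noindent{\LARGE\bf Mirror symmetry for all semistable bundles\smallskip\\ on an elliptic curve}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\begin{quote}\noindent{\em Abstract.}
Thaddeus showed that the topologically trivial Higgs bundles on an elliptic curve, for Langlands dual groups, form orbifolds with equal orbifold $E$-polynomials. We extend this duality to the whole moduli stack. For every connected reductive group, the inertia stack of the stack of semistable bundles of degree zero has the same compactly supported cohomology as for the dual group, as a graded mixed Hodge structure. The orbifold cohomology of Thaddeus is a direct summand. More precisely, the duality exchanges topological types with $B$-fields, with no coprimality assumption. The corresponding statement on an abelian surface is false.
\end{quote}}

Mirror symmetry and Langlands duality meet in their simplest form over an elliptic curve. The topologically trivial $G$-Higgs bundles are then parametrized by the quotient of an abelian group by the Weyl group. Thaddeus \cite{t} proved that the orbifold $E$-polynomial of such a quotient is unchanged when $G$ is replaced by its dual $\hat G$. Florentino, Gonz\'alez-Prieto and Zamora \cite{fgz} have recently obtained the same equality for the individual mixed Hodge numbers.

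These theorems see a single component of the moduli space, and Thaddeus asked \cite[\S8]{t} what becomes of the others. The components of $G$ and $\hat G$ do not correspond: there is one for $\SL(2)$, and there are two for $\PGL(2)$. For $\SL(n)$ in coprime degree, Hausel and Thaddeus \cite{ht} proposed that topological types are mirror to $B$-fields, which was proved in \cite{gwz,ms}. For general groups the expected setting is the loop stack of the stack of Higgs bundles \cite{bdikp}. In genus one, a Betti version is known for $\SL(n)$ with $n$ prime \cite{kau}.

We settle the question over an elliptic curve for all groups and all topological types. The orbifold model is replaced by the actual stack of semistable bundles, and the twisted sectors by its inertia stack. Theorem \eqref{main} says that the compactly supported cohomology of this inertia stack is invariant under Langlands duality. Theorem \eqref{flux} is the refinement exchanging topological types and $B$-fields. The isomorphism can be chosen to extend that of Thaddeus, by Proposition \eqref{summand}.

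The proof has a geometric half and a combinatorial half. The first expresses the cohomology through rigid commuting triples in Levi subgroups. The answer has the shape of the integrality theorems of \cite{bdikp,hen}, but we derive it directly and determine every multiplicity space. The second compares these spaces for dual groups. Their dimensions are the numbers of bound states of $N=4$ gauge theory on a 3-torus, as predicted from the count of Kac and Smilga \cite{ks}. Henningson and Wyllard \cite{hw1,hw2} tested $S$-duality on those numbers, and the numerical identities, including the role of theta functions, should be credited to them. We need the identities equivariantly for outer automorphisms, and we prove them in full.

Sections 1 and 2 describe the stacks. Section 3 computes their cohomology. Section 4 states the main theorems and reduces them to simple groups, which are treated in sections 5 and 6. Section 7 makes the comparison with \cite{t} and evaluates everything for quotients of $\SL(n)$. Section 8 discusses the limits of the result.

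\smallskip\noindent{\em Notation.}
We work over $\C$, and $C$ is an elliptic curve. Our stacks are quotients by linear groups. Their compactly supported cohomology $H^*_c$, and mixed Hodge modules on them \cite{saito}, are defined by approximating classifying spaces. Coefficients are rational, or complex when we take isotypic parts. A finite central subgroup acting trivially has no effect on these, and is ignored. Finite abelian groups are usually written additively.

\section{From orbifolds to inertia stacks}

Let $G$ be connected and reductive of rank $r$, with maximal torus $T$, coweight lattice $\La$ and Weyl group $W$. The orbifold of Higgs bundles in \cite{t} is $((C\otimes\La)\times\ft)/W$. An element $w$ has fixed locus $(C\otimes\La)^w\times\ft^w$ and fermionic shift $r-\dim\ft^w$. Therefore
\begin{equation}\label{orb}
E_{\rm orb}\bigl((T^*C\otimes\La)/W\bigr)=(uv)^r\,E\bigl(I[(C\otimes\La)/W]\bigr).
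\end{equation}
Here $I$ denotes the {\em inertia stack}, whose points are objects together with an automorphism. Likewise the compactly supported orbifold cohomology is $H^*(I[(C\otimes\La)/W])$, up to an overall shift and Tate twist.

Let $\M(G)$ be the stack of semistable $G$-bundles on $C$ of degree zero, meaning that the topological type is a torsion element of $\pi_1(G)$. For semisimple $G$ this allows every type. The orbifold $[(C\otimes\La)/W]$ is a model for one component of $\M(G)$. So \eqref{orb} suggests that we study $I\M(G)$.

For example, both orbifold inertia stacks for $\SL(2)$ and $\PGL(2)$ have $E$-polynomial $uv+5$. The second component for $\PGL(2)$ is a single bundle with automorphism group $\Z_2^2$, and it adds $4$. The compensation for $\SL(2)$ comes from its four indecomposable semistable bundles. Each has a disconnected automorphism group, so it counts twice in $I\M$, whereas the orbifold has one twisted sector at that point. Both stacks $I\M$ have $E$-polynomial $uv+9$.

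\section{Bundles and almost commuting triples}

Call an element of $G$ {\em compact} if it lies in a compact subgroup. Fix a basis of $\pi_1(C)$. We use the following form of the classification of semistable bundles \cite{atiyah,fm,fgl}. The groupoid of points of $\M(G)$ is equivalent to the groupoid of triples $(s_1,s_2,\nu)$ under conjugation, where $s_1,s_2$ are commuting compact elements and $\nu\in\mathfrak g$ is a nilpotent element fixed by both. The bundle is the flat one with holonomies $s_1$ and $s_2\exp\nu$. Thus a point of $I\M(G)$ is given by such a triple and an element $s_3$ of its centralizer. Framing the bundles at the origin presents both stacks as quotients by $G$.

Suppose now that $G$ is semisimple and simply connected, with center $Z$. A point of $I\M(G/Z)$ defines, by the mapping torus construction, a topological $G/Z$-bundle on the 3-torus $C\times S^1$. Over each of the three coordinate circles, its lifts to $G$ form a $Z$-torsor. The choices of lifts make up a $Z^3$-covering of $I\M(G/Z)$. In terms of the classification, we are lifting $s_1,s_2,s_3$ to $G$. The obstruction class of the bundle on the 3-torus is
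$$m=(m_1,m_2,m_3)=([s_2,s_3],[s_3,s_1],[s_1,s_2])\in Z^3.$$
Let $\I_m(G)$ be the open and closed part of the covering with given $m$. For $e\in\hat Z^3$, where $\hat Z$ is the character group, let $H^*_c(\I_m(G))_e$ be the isotypic part. The entry $m_3$ is the topological type of the bundle on $C$. The entry $e_3$ twists by the gerbe of liftings, so it is the $B$-field of \cite{ht}.

A {\em parameter} in a connected reductive group $L$ will mean a tuple $(s_1,s_2,s_3,\varphi)$. Here the $s_i$ are semisimple with central commutators, $s_1,s_2$ are compact, and $\varphi:\SL(2)\to L$ commutes with all three. We write $\nu$ for the image under $d\varphi$ of the standard nilpotent. The parameter is {\em discrete} if its centralizer is finite modulo the center of $L$.

For $G$ simply connected, let $D_m(G)$ be the set of conjugacy classes of discrete parameters with commutators $m$. The $s_i$ then have finite order, since a power of each centralizes the parameter. So $D_m(G)$ can be computed in the compact form of $G$. It is finite. Indeed, the classes of parameters in the compact form make up a compact space, and the discrete ones are isolated in it, because their deformation space is three copies of the Lie algebra of the centralizer. The group $Z^3$ acts by multiplying the $s_i$, and we put
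$$V_{m,e}(G)=\C[D_m(G)]_e.$$
The group $\Out(G)$ acts on the sum of these spaces.

\section{The cohomology of the inertia stack}

In this section $\I$ is either $I\M(G)$ with $G$ reductive, in which case we put $m=0$, or $\I_m(G)$ with $G$ simply connected. For a Levi subgroup $L\subset G$, let $S_L$ be its connected center, $\La_L$ the coweight lattice of $S_L$, and $W_L=N_G(L)/L$. Let $P_L$ be the set of discrete parameters in $L$ with commutators $m$.

\begin{st}{Theorem}\label{coh}
There is an isomorphism of graded mixed Hodge structures
$$H^*_c(\I)\cong\bigoplus_L\Bigl(\Q[\pi_0P_L]\otimes H^*(C\otimes\La_L)\otimes H^*_c(S_L\times BS_L)\Bigr)^{W_L},$$
where $L$ runs over the conjugacy classes of Levi subgroups. For $\I=\I_m(G)$ it is $Z^3$-equivariant.
\end{st}

Identify $C\otimes\La_L$ with the group of pairs of compact elements of $S_L$. Then $A_L=(C\otimes\La_L)\times S_L$ acts on $P_L$ by multiplying the $s_i$, and the derived group $L'$ acts by conjugation. By \S2, the group $A_L\times L'$ has finitely many orbits, with finite stabilizers. So $P_L$ is a smooth variety, and each component of $P_L/L'$ is a quotient of $A_L$ by a finite subgroup. Twisting by $S_L$-bundles is an algebraic operation, so replacing $\varphi$ by $\nu$ defines a morphism
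$$\sigma_L:[P_L/N_G(L)]\longrightarrow\I.$$
The summand for $L$ in the theorem is the compactly supported cohomology of its source.

Let $X$ be the good moduli space of $I\M(G)$, or of $I\M(G/Z)$ in the second case. It exists because the inertia stack is affine over $\M$. Let $p:\I\to X$ be the projection. We will prove that
\begin{equation}\label{sheaf}
p_!\Q\cong\bigoplus_L(p\sigma_L)_!\Q .
\end{equation}
All our constructions respect the action of $Z^3$ when there is one.

\begin{st}{Lemma}\label{class}
The two sides of \eqref{sheaf} have the same class in the Grothendieck group of mixed Hodge modules on $X$, completed with respect to weight.
\end{st}

\pf Let $\I^s\subset\I$ be the constructible locus where $s_3$ is semisimple. Let $M$ be the centralizer of a point $(s,\nu)$ of it, and put $k=\dim M-\operatorname{rank}M$. Stratify $\I^s$ so that $k$ is constant on strata.

By the Jordan decomposition of the automorphism, the pairs consisting of a point of a stratum and a unipotent element of $M$ map bijectively to $\I$. This map is compatible with $p$. The unipotent variety of $M$ is irreducible of dimension $k$. It is the product of an affine space and the nilpotent cone of a reductive group, and that cone is rationally smooth \cite{bm}. So it has the compactly supported cohomology of $\C^k$.

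The image of $\coprod\sigma_L$ lies in $\I^s$. A parameter is discrete in a Levi subgroup exactly when that subgroup is $Z_G(S)$ for a maximal torus $S$ of the centralizer of the parameter. Hence the fiber over $(s,\nu)$ consists of the pairs $(\varphi,S)$, where $\varphi$ extends $\nu$ and $S$ is a maximal torus of $Z_G(s,\varphi)$. Apply the theorems of Jacobson--Morozov and Kostant in the reductive group $Z_G(s)$. The choices of $\varphi$ form a torsor under the unipotent radical of $M$, and $Z_G(s,\varphi)$ is a Levi factor of $M$. The variety of maximal tori of a reductive group is rationally acyclic. So the fiber is smooth and rationally acyclic of dimension $k$, and it too has the compactly supported cohomology of $\C^k$.

After refining the stratification, the trace map identifies both direct images on each stratum with $\Q(-k)[-2k]$. Now push forward to $X$ and add. \fp

Call a complex {\em pure} if its $i$th perverse cohomology is pure of weight $i$ for all $i$. The next lemma is a case of general results on symplectic stacks \cite{bdikp,hen}, but here it has a short proof.

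\begin{st}{Lemma}\label{pure}
The complex $p_!\Q$ is pure.
\end{st}

\pf The question is \'etale local on $X$. Near a polystable bundle with automorphism group $H_1$, the smooth stack $\M$ is modeled on $[\h_1/H_1]$, by Luna's slice theorem. Apply the slice theorem again at a semisimple $s_3\in H_1$, with centralizer $H$. The inertia stack is then modeled on $[\mathfrak C/H]$, where
$$\mathfrak C=\{(x,y)\in\h^2\mid[x,y]=0\}.$$
Passing to a finite covering replaces $H$ by subgroups of finite index. Purity is preserved by finite direct images and by direct summands. So it suffices to show, for connected $H$, that the direct image with compact supports $\K$ of $\Q$ under $[\mathfrak C/H]\to\mathfrak C/\!/H$ is pure. The center contributes a pure exterior factor. We may therefore take $H$ semisimple, and use induction on its dimension.

The points of $\mathfrak C/\!/H$ are the Weyl orbits of pairs in a Cartan subalgebra. Near a pair with centralizer $L$, the slice theorem identifies $\K$ with the corresponding complex for $L$. So $\K$ is pure away from the origin, and constructible for the stratification by the conjugacy class of $L$.

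Let $\C^\times$ act on $(x,y)$ with weights $(1,-1)$. The origin is the only fixed point of $\mathfrak C/\!/H$. Its repelling and attracting sets, $\{x=0\}$ and $\{y=0\}$, meet every stratum in half its dimension. Put $\Phi=H^*_c(\{x=0\},-)$. For an equivariant perverse sheaf constructible along these strata, $\Phi$ lies in degrees $\le0$, and cohomology with supports in $\{y=0\}$ lies in degrees $\ge0$. The two agree by Braden's theorem \cite{braden}. So $\Phi$ is exact on such sheaves. This is the argument of Mirkovi\'c and Vilonen \cite{mv}.

Now $\Phi(\K)$ is the compactly supported cohomology of the substack where $x$ is nilpotent. This substack has finitely many strata $[\operatorname{Lie}Z_H(x)/Z_H(x)]$, each a vector bundle over a classifying stack. So $\Phi(\K)$ is pure, and by exactness $\Phi({}^p\mathcal H^i\K)$ has weight $i$. A graded piece of ${}^p\mathcal H^i\K$ of any other weight is supported at the origin. It therefore equals its own image under $\Phi$, and must vanish. \fp

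\noindent{\em Proof of Theorem \eqref{coh}.} The smooth variety $P_L/L'$ is proper over $X$, since $C\otimes\La_L$ is compact and $S_L\to G/\!/G$ is finite. Also $H^*_c(BS_L)$ is pure. So both sides of \eqref{sheaf} are pure. A pure complex is the sum of its shifted perverse cohomologies, and these are semisimple \cite{saito}. Its class in the Grothendieck group therefore determines it, the $i$th cohomology being read off in weight $i$. Thus Lemma \eqref{class} gives \eqref{sheaf}, and we take compactly supported cohomology. \fp

An element $w\in W_L$ has equivariant $E$-polynomial $\det(uv-w\,|\,\La_L)$ on $S_L$, and the inverse of this on $BS_L$. So the last factor in Theorem \eqref{coh} can be dropped when computing $E(\I)$, which is therefore a polynomial.

\section{Equality of the Hodge structures}

We can now state the main results.

\begin{st}{Theorem}\label{main}
For every connected reductive group $G$, there is an isomorphism of graded rational mixed Hodge structures
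$$H^*_c(I\M(G))\cong H^*_c(I\M(\hat G)).$$
\end{st}

When $G$ is simply connected, let $G^\vee$ be the simply connected group with the dual root system. Its center is $\hat Z$, and $\Out(G^\vee)=\Out(G)$.

\begin{st}{Theorem}\label{flux}
For every simply connected semisimple $G$, and all $m\in Z^3$ and $e\in\hat Z^3$, there is an isomorphism
$$H^*_c(\I_m(G))_e\cong H^*_c(\I_e(G^\vee))_m$$
preserving the degree and the Hodge and weight filtrations.
\end{st}

Both follow from Theorem \eqref{coh} and the next statement.

\begin{st}{Proposition}\label{key}
For every simply connected semisimple $G$, there are isomorphisms $V_{m,e}(G)\cong V_{e,m}(G^\vee)$ whose sum is $\Out(G)$-equivariant.
\end{st}

\noindent{\em Proof of the theorems.} The conjugacy classes of Levi subgroups of dual groups correspond. Corresponding subgroups have the same $W_L$, and the rational representations $\La_L\otimes\Q$ are dual, hence isomorphic. It remains to compare the $W_L$-modules $\C[\pi_0P_L]$.

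Let $\tilde L$ be the simply connected cover of $L'$. Let $Q_L$ and $Q_L^\vee$ be its root and coroot lattices, and $\hat\La$ the dual of $\La$. Put
$$F_L=(\La\cap\Q Q_L^\vee)/Q_L^\vee\subset Z(\tilde L),\qquad
\hat F_L=(\hat\La\cap\Q Q_L)/Q_L\subset Z(\tilde L^\vee).$$
The first is the kernel of $\tilde L\to L$. The second is the character group of $Z(L)/S_L$, that is, the annihilator of the preimage of $S_L$ in $\tilde L$. Each $s_i$ is the product of an element of $\tilde L$ and one of $S_L$, uniquely up to this preimage. In the setting of Theorem \eqref{main}, therefore,
$$\C[\pi_0P_L]=\bigoplus_{m\in F_L^3,\ e\in\hat F_L^3}V_{m,e}(\tilde L),$$
with $W_L$ acting through $\Out(\tilde L)$. Duality exchanges $F_L$ and $\hat F_L$, so Proposition \eqref{key} identifies the two modules over $\C$, and hence over $\Q$.

For Theorem \eqref{flux}, let $\Pi$ and $\Pi^\vee$ be the full weight and coweight lattices of the root system. Then $(\Pi^\vee\cap\Q Q_L^\vee)/Q_L^\vee$ is $Z\cap L'$. Dually, $(\Pi\cap\Q Q_L)/Q_L$ is the character group of $Z(L)/S_L$, which is a quotient both of $Z$ and of $Z(\tilde L)$. By the same argument, $\C[\pi_0P_L]_e=V_{m,e}(\tilde L)$ if all the $m_i$ lie in the first group and all the $e_i$ in the second, and it is zero otherwise. This description is again self-dual. \fp

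We turn to Proposition \eqref{key}. For a product of groups the spaces $V$ are tensor products, and permutations of isomorphic factors act by permuting the tensor factors. So we may take $G$ simple. It then suffices to show, for each $(m,e)$, that $V_{m,e}(G)\cong V_{e,m}(G^\vee)$ as representations of the stabilizer of $(m,e)$ in $\Out(G)$.

Put $N(m,e)=\dim V_{m,e}$. This is the number of $Z^3$-orbits in $D_m$ on whose stabilizer $e$ is trivial. We say that such orbits {\em contribute}.

\begin{st}{Lemma}\label{formal}
{\rm(a)} $V_{m,e}=0$ unless $e_i(m_j)=e_j(m_i)$ for all $i,j$.

\noindent{\rm(b)} For $\gamma\in\SL(3,\Z)$, we have $V_{\gamma m,\gamma e}\cong V_{m,e}$, compatibly with $\Out(G)$.
\end{st}

\pf Conjugation by $s_1$ multiplies the triple by $(0,m_3,-m_2)$, so this element lies in every stabilizer. Together with its cyclic analogues, this gives (a). Replacing $s_1$ by $s_1s_2$ replaces $m_2$ by $m_2-m_1$ and $e_2$ by $e_2-e_1$. Moves of this kind generate $\SL(3,\Z)$. \fp

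The condition in (a) is symmetric in $m$ and $e$, and we assume it from now on. For $E_8$, $F_4$ and $G_2$ there is nothing to prove, since $Z$ and $\Out(G)$ are trivial and $G^\vee\cong G$. In the simply laced cases we identify $G^\vee$ with $G$, and so $\hat Z$ with $Z$. There is then nothing to prove when $m=e$.

\section{The classical groups}

Write $R_k$ for the irreducible representation of $\SL(2)$ of dimension $k$.

\begin{rk}{Type $A$}\label{typeA}
Let $G=\SL(n)$. By Lemma \eqref{formal} we may take $m=(0,0,\zeta)$, with $\zeta$ of order $l$. A discrete parameter is an irreducible representation $U\otimes R_{n/l}$. Here $U$ is given by scalar multiples of the clock and shift matrices, and is determined by the scalars $s_1^l,s_2^l,s_3$. Hence $D_m$ is a single orbit, with stabilizer $\langle\zeta\rangle^2\times0$. So $N(m,e)=1$ whenever condition \eqref{formal}(a) holds.

The outer automorphism acts on $Z$ by $-1$, so it fixes $(m,e)$ only if $2m=2e=0$. It then has a fixed point in $D_m$, given by the trivial $U$ or by the quaternion group in $\SL(2)$. It therefore acts trivially on $V_{m,e}$, and likewise on $V_{e,m}$. This proves Proposition \eqref{key} in type $A$.
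\end{rk}

For the other classical groups we use generating functions, giving weight $q^d$ to a representation of dimension $d$. For a series $x$, put $x_k=x(q^k)$ and $[x]_\pm=\frac12(x^2\pm x_2)$. If $x$ counts certain objects, then $[x]_+$ counts unordered pairs of them, and $[x]_-$ counts unordered pairs of distinct ones. Let
$$f=\prod_{k\ge1}(1+q^{2k}),\qquad g=\prod_{k\ge1}(1+q^{2k-1})=a+b,\qquad h=a-b,$$
where $a$ and $b$ are the even and odd parts of $g$. We have the elementary identities $fgh=1$, $f=f_2g_2$ and $gh=h_2$, as well as
\begin{equation}\label{jac}
\begin{aligned}
a^2-b^2&=1/f,& a^2+b^2&=ff_2g_4^2,\\
ab&=qff_2f_4^2,\qquad& a^4+6a^2b^2+b^4&=f^2g_2^4.
\end{aligned}
\end{equation}
Indeed, $\theta(q)=\sum q^{k^2}$ equals $g^2\prod(1-q^{2k})$ by Jacobi's triple product. The second and third formulas are the triple products for the even and odd parts of $\theta$. The fourth is $\theta(q)^2+\theta(-q)^2=2\theta(q^2)^2$.

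A parameter in an orthogonal or symplectic group is discrete exactly when it is a sum of distinct irreducible representations, all orthogonal or all symplectic respectively. Two situations will occur.

If the $s_i$ commute as matrices, the self-dual irreducibles are the $\chi\otimes R_k$, where $\chi$ lies in the group $\Xi\cong\F_2^3$ of sign characters of $\Z^3$. They are orthogonal for odd $k$ and symplectic for even $k$.

If $s_1,s_2$ anticommute and $s_3$ commutes with both, the self-dual irreducibles are the $U\otimes R_k$, where $\dim U=2$ and each of $s_1^2,s_2^2,s_3$ acts by $\pm1$. For each sign of $s_3$ there are four choices of $U$. One is symplectic, with trivial determinant. The other three are orthogonal, and their determinants are the three nontrivial sign characters of $(s_1,s_2)$. We write $Y_\pm$ for the eigenspaces of $s_3$. Changing the sign of $s_1$ or $s_2$ is achieved by conjugating with the other. Changing the sign of $s_3$ exchanges $Y_+$ and $Y_-$.

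We also need two facts about spin groups. The first is seen by conjugating a volume element in the Clifford algebra:
\begin{equation}\label{cliff}
\parbox{0.85\textwidth}{if $t\in\SO$ is an involution with $(-1)$-eigenspace $Y$, and $s\in\SO$ commutes with $t$, then their lifts have commutator $\det(s|Y)$.}
\end{equation}
The second concerns commuting triples in $\SO$, for which $m$ is the Stiefel--Whitney class $w_2$. The total class is $\prod_{\chi\in O}(1+\chi)$ in the exterior algebra on $\Xi$, where $O$ is the set of characters of odd multiplicity. In even dimension, $w_1=0$ forces $O$ to be empty, all of $\Xi$, or an affine plane. We have $w_2=0$ in the first two cases, and $w_2=\chi\wedge\chi'$ for a plane parallel to $\langle\chi,\chi'\rangle$. In odd dimension, the possible sets $O$ are obtained from these by adding or removing the trivial character, which does not change $w_2$.

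\begin{rk}{Types $B$ and $C$}
Here $\Out(G)$ is trivial and $|Z|=2$. By Lemma \eqref{formal} we may take $m=(0,0,m_3)$ and $e=(0,0,e_3)$. The generating functions of $N(m,e)$ are as follows.
$$\def\arraystretch{1.3}\begin{array}{c|c|c}
(m_3,e_3)&\mathrm{Spin}(2n+1)&\mathrm{Sp}(2n)\\\hline
(0,0)&a^7b+ab^7&\frac18(f^8+7f_2^4)\\
(1,0)&a^5b^3+a^3b^5&[f_2^3g_2]_+\\
(0,1)&a^3b&\frac18(f^8-f_2^4)\\
(1,1)&ab^3&[f_2^3g_2]_-
\end{array}$$
For the spin group and $e=0$, we are counting parameters in $\SO(2n+1)$, and the entries come from the list of sets $O$. Let $e_3=1$. If $s_3$ has both eigenvalues, apply \eqref{cliff} with $Y$ the sum of one irreducible from each eigenspace. It shows that the orbit does not contribute. So $s_3$ is central, only four characters occur, and $O$ is the trivial one or the other three.

For the symplectic group and $m=0$, the parameters are counted by $f^8$, and those fixed by a given nonzero element of $Z^3$ by $f_2^4$. For $m_3=1$, each of $Y_\pm$ is counted by $f_2^3g_2$.

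Now \eqref{jac} gives
\begin{align*}
a^3b+ab^3&=qf_2^6g_2^2,&(a^7b+ab^7)-(a^5b^3+a^3b^5)&=ab(a^2+b^2)(a^2-b^2)^2=qf_2^4,\\
a^3b-ab^3&=qf_4^3g_4,&(a^7b+ab^7)+7(a^5b^3+a^3b^5)&=ab(a^2+b^2)f^2g_2^4=qf^8.
\end{align*}
So the spin entry at $(m_3,e_3)$ is $q$ times the symplectic entry at $(e_3,m_3)$, as required.
\end{rk}

\begin{rk}{Type $D$}\label{typeD}
Let $G=\mathrm{Spin}(2n)$, and let $\mu\subset Z$ be the kernel of the map to $\SO(2n)$. It is its own annihilator. The outer automorphism $\sigma$ coming from $\mathrm O(2n)$ fixes $\mu$ and exchanges the other two elements of $Z$. Write $\bar m,\bar e\in\F_2^3$ for the reductions modulo $\mu$. The stabilizer of $(m,e)$ is trivial unless $\bar m=\bar e=0$, or, for $n=4$, unless this holds after applying triality. So only dimensions matter outside the first case below.

\smallskip{\em Case 1: $\bar m=\bar e=0$.} We are counting commuting parameters in $\SO(2n)$. Each is centralized by an element of determinant $-1$, so $\sigma$ acts trivially. If $m,e\in\mu^3$ are independent, an element of $\SL(3,\Z)$ exchanges them. It remains to compare $N(m,0)$ and $N(0,m)$ for $m\ne0$. Averaging the numbers of fixed points of $\Xi$, we find respectively
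$$\tfrac18(2a^4b^4+6a_2^2b_2^2)\qquad\mbox{and}\qquad\tfrac18(a^8+b^8-a_2^4-b_2^4).$$
These agree, because $(a^4-b^4)^2=f_2^2g_4^4=a_2^4+6a_2^2b_2^2+b_2^4$.

\smallskip{\em Case 2: $\bar m=\bar e\ne0$.} Take both to be $(0,0,1)$. Condition \eqref{formal}(a) gives $m_1=e_1$ and $m_2=e_2$. So $(e,m)$ is either $(m,e)$ or its image under $\sigma$.

\smallskip For the other two cases we describe $D_m$ when $\bar m=(0,0,1)$. By \eqref{cliff}, the determinants of $s_1,s_2$ on each of $Y_\pm$ are $m_2,m_1$. Since $\sigma$ changes $m_3$, each such pair $(Y_+,Y_-)$ gives exactly one $\SO(2n)$-class with the prescribed $m_3$. So the $Z^3$-orbits are the unordered pairs. The stabilizer of a parameter is generated by the effects of three kinds of conjugation:
\begin{itemize}
\item by $s_1$ and $s_2$, on which $e$ is trivial by assumption;
\item by $-1$ on an irreducible summand $Y$, which multiplies $s_i$ by $\det(s_i|Y)\in\mu$;
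\item if $Y_+\cong Y_-$, by their interchange, which multiplies $s_1,s_2$ by $m_2,m_1$, and $s_3$ by an element outside $\mu$.
\end{itemize}

{\em Case 3: exactly one of $\bar m,\bar e$ is zero.} Take $\bar m=(0,0,1)$ and $\bar e=0$. Condition \eqref{formal}(a) gives $e_1=e_2=0$. Put $\kappa=3$ if $m_1=m_2=0$, and $\kappa=-1$ otherwise. Each of $Y_\pm$ is counted by $f_2(a_2^3+b_2^3)$ or by $f_2a_2b_2(a_2+b_2)$ accordingly, that is, by
$$x=\tfrac14(f_2g_2^3+\kappa h_2).$$
So $N(m,e)$ is counted by $[x]_+$ if $e_3=0$, and by $[x]_-$ otherwise.

For $N(e,m)$, the argument used in type $B$ shows that $s_3$ must be central. We are left with commuting pairs in $\SO(2n)$ having $w_2=e_3$. The four multiplicities are all even if $e_3=0$, and all odd otherwise. The part of character $(m_1,m_2)$ is counted by $\frac14(a^4+\kappa a_2^2)$ or $\frac14(b^4+\kappa b_2^2)$ respectively. These equal $[x]_+$ and $[x]_-$, because \eqref{jac} and $\kappa^2=3+2\kappa$ give
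\begin{align*}
4x_2&=f_2g_4^2+\kappa g_2h_2=a^4-b^4+\kappa(a_2^2-b_2^2),\\
4x^2&=\tfrac14(f^2g_2^4+3h_2^2)+\tfrac\kappa2(g_2^2+h_2^2)=a^4+b^4+\kappa(a_2^2+b_2^2).
\end{align*}

{\em Case 4: $\bar m,\bar e$ are independent.} Take $\bar m=(0,0,1)$ and $\bar e=(1,0,0)$. Condition \eqref{formal}(a) gives $m_2=e_2=0$. In a contributing orbit, $s_1$ has determinant $1$ on every irreducible summand, so only one of the three orthogonal $U$ can occur. Each of $Y_\pm$ is then counted by $x=f_2a_2$ if $m_1=0$, and by $x=f_2b_2$ otherwise. As before, $N(m,e)$ is counted by $[x]_+$ if $e_3=0$, and by $[x]_-$ otherwise.

Exchanging $m$ with $e$, and then the first coordinate with the third, interchanges $m_1$ and $e_3$. So we need only $[f_2b_2]_+=[f_2a_2]_-$. This holds since $f_2^2(a_2^2-b_2^2)=f_2=f_4(a_4+b_4)$.
\end{rk}

\section{The groups $E_6$ and $E_7$}

Here $Z$ has prime order, and $\Out(G)$ acts freely on nonzero pairs $(m,e)$. By \eqref{formal}(a), $m$ and $e$ are proportional. If $e=\pm m$, then $(e,m)$ is in the $\SL(3,\Z)$-orbit of $(m,e)$. So, with $\ep$ a generator of $Z$, it remains to show that
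$$N_{\rm mag}=N((0,0,\ep),0)\quad\mbox{equals}\quad N_{\rm el}=N(0,(\ep,0,0)).$$
We will find that both are $15$ for $E_6$, and both are $80$ for $E_7$.

We work in the compact form, and also use parameters with fewer elements $s_i$. Let $n(c;\chi_1,\chi_2)$ be the analogue of $N$ for pairs with commutator $c$, and $n(\chi)$ the analogue for a single element. In type $A$, as in \eqref{typeA}, we have $n(\chi)=1$, while $n(c;\chi_1,\chi_2)$ is $1$ if $\chi_1(c)=\chi_2(c)=1$ and $0$ otherwise. With no $s_i$ at all, the discrete parameters are the distinguished nilpotent orbits. There is one in types $A_n,B_2,B_3$. There are two in $C_4,D_4,G_2$, three in $D_6,E_6$, four in $F_4$ and six in $E_7$ \cite{cm}.

\begin{rk}{Reduction to the vertices of the alcove}
Suppose that the last element $s_k$ commutes with the others. Its centralizer $H$ is connected, and discreteness forces it to be semisimple. So $s_k$ is a vertex of the alcove. Write $H=\tilde H/F$, with $\tilde H$ simply connected. The group $F$ is generated by the class of the root deleted from the extended diagram. The preimage of $Z$ in $\tilde H$ is the annihilator of $F$. Let $F_\ep$ be the coset of $F$ over $\ep$, and let $z$ be the order of the stabilizer of the vertex in $Z$.

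The $Z$-orbits of vertices, apart from the central one, are listed below. We write central elements as strings of digits, and the center of $D_6$ as $\{0,v,s,s'\}$ with $v\in\mu$.
$$\begin{array}{c|c|c|c|c}
G&\tilde H&F&F_\ep&z\\\hline
E_6&A_5A_1&00,31&20,51&1\\
&A_2^3&000,111,222&012,120,201&3\\\hline
E_7&D_6A_1&00,s1&s'0,v1&1\\
&A_5A_2&00,21,42&30,51,12&1\\
&A_3^2A_1&000,111,220,331&130,201,310,021&2\\
&A_7&0,4&2,6&2
\end{array}$$
The stabilizer acts by diagram automorphisms, so it acts freely on $F_\ep$. Lifting the remaining $s_i$ to $\tilde H$, we find that an orbit of vertices contributes
\begin{equation}\label{vertex}
\frac1z\sum_{\chi\in F_\ep}n_{\tilde H}(\chi),\qquad
\frac1z\sum_{F\times F_\ep\times F}n_{\tilde H}(c;\chi_1,\chi_2),\qquad
\frac1z\sum_{F_\ep\times F\times F}n_{\tilde H}(c;\chi_1,\chi_2)
\end{equation}
to $n_G(0;\ep,0)$, $N_{\rm el}$ and $N_{\rm mag}$ respectively. Only free orbits of vertices contribute to $n_G(\ep)$, which is therefore $3+1=4$ for $E_6$ and $6+3+1=10$ for $E_7$.

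The values for $D_6$ come from the arguments of \eqref{typeD} and the action of $\SL(2,\Z)$. In particular, if $c=0$ and $\chi_i$ is nontrivial on $\mu$, then $s_i$ must be central. The values are the coefficients of $q^{12}$ in these series:
$$\def\arraystretch{1.2}\begin{array}{c|c|c}
n(s')&a&3\\
n(v)=n(0;v,s)=n(0;s',s)&[a]_-&5\\
n(0;s',0)&[a]_+&6\\
n(0;v,0)&\frac14(a^4-a_2^2)&11\\
n(v;0,0)&\frac14(b^4+3b_2^2)&12\\
n(s';0,0)&f_2(a_2^3+b_2^3)&8\\
n(s';s,0)=n(s';0,s)=n(s';s,s)=n(s;s',0)&f_2a_2&4
\end{array}$$
So for $D_6A_1$ the three sums \eqref{vertex} are $3+5=8$, $\ 6+5+11+5+4=31$, and $8+3\cdot4+12=32$.
\end{rk}

\begin{rk}{Pairs with nontrivial commutator}
We still need $n_G(\ep;0,0)$, for which we follow the description of such pairs in \cite{bfm}. Conjugation by $s_1$ and $s_2$ shows that $Z^2$ acts trivially. The element $s_1$ is a point of the alcove fixed by $Z$. If $H$ is its centralizer, then $s_2$ lies in a coset $Hw$, where $w$ acts on the extended diagram as a generator of $Z$. Discreteness forces $w$ to fix no nonzero vector in the Lie algebra of the connected center $S$ of $H$. So $s_1$ is the barycenter of a $Z$-orbit of vertices.

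Let $\tilde H$ be the simply connected group obtained by deleting that orbit from the extended diagram. Since $1-w$ is surjective on $S$, we must count discrete pairs $(s_2,\varphi)$ in $\tilde Hw$, modulo $\tilde H$ and multiplication by the preimage of $S$. This preimage is generated by the classes of the deleted roots. It acts through its image $F'$ in the $w$-coinvariants of $Z(\tilde H)$.

Centralizers in $\tilde H$ of elements of $\tilde Hw$ are connected, and the semisimple ones are obtained by deleting a node from the twisted affine diagram \cite{stein}, \cite[Ch.~8]{kac}. They are
\begin{align*}
{}^3D_4&:\ G_2,\ A_1^2,\ A_2;&{}^2E_6&:\ F_4,\ B_3A_1,\ A_2^2,\ A_3A_1,\ C_4;\\
{}^2D_4&:\ B_3,\ B_3,\ B_2A_1,\ B_2A_1;&{}^2A_7&:\ C_4,\ C_4,\ B_2A_1^2,\ A_3A_1,\ D_4.
\end{align*}
So each twisted $D_4$ has $4$ discrete pairs, ${}^2E_6$ has $9$, and ${}^2A_7$ has $8$. An untwisted factor $A_k$, or a cycle of such factors, has $k+1$.

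For $E_6$, the groups $\tilde H$ are ${}^3D_4$, $(A_1^3)A_1$ and $(A_2^3)$, where parentheses mark cycles. The orders of $F'$ are $1,2,1$. For $E_7$ they are ${}^2E_6$, $(A_1^2)\,{}^2D_4$, $(A_2^2)A_2$, $(A_3^2)A_1$ and ${}^2A_7$, and the orders of $F'$ are $1,2,3,2,1$. In each case $F'$ acts freely, as one sees on the factors of type $A$. Dividing gives the second row of the table below.
\end{rk}

The other three rows come from \eqref{vertex}. Each column is a $Z$-orbit of vertices. In the last two rows, the central vertex contributes the totals of the first two.
$$\def\arraystretch{1.2}\begin{array}{c|ccc|c||ccccc|c}
&E_6&A_5A_1&A_2^3&\mbox{total}&E_7&D_6A_1&A_5A_2&A_3^2A_1&A_7&\mbox{total}\\\hline
n(0;\ep,0)&4&2&1&7&10&8&3&2&1&24\\
n(\ep;0,0)&4&2&3&9&9&4&3&4&8&28\\
N_{\rm el}&7&5&3&\mathbf{15}&24&31&11&10&4&\mathbf{80}\\
N_{\rm mag}&9&5&1&\mathbf{15}&28&32&11&5&4&\mathbf{80}
\end{array}$$
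Proposition \eqref{key} is now proved in every type, and with it Theorems \eqref{main} and \eqref{flux}. \fp

\section{Comparison with the orbifold cohomology}

We first locate the orbifold cohomology of \cite{t} inside ours. The tool is Springer theory, used as in Reeder's work on elliptic characters \cite{reeder}.

\begin{st}{Proposition}\label{summand}
For every connected reductive $G$, the graded Hodge structure $H^*(I[(C\otimes\La)/W])$ is a direct summand of $H^*_c(I\M(G))$. The isomorphism of Theorem \eqref{main} can be chosen to respect these summands.
\end{st}

\pf Each $w\in W$ is elliptic in the Weyl group $W(L)$ of a unique Levi subgroup $L\supset T$, meaning that $\ft^w=\operatorname{Lie}S_L$. Hence
$$H^*(I[(C\otimes\La)/W])=\bigoplus_L\bigl(\Q[\mathcal E_L]\otimes H^*(C\otimes\La_L)\bigr)^{W_L}.$$
Here $\mathcal E_L$ is the set of pairs $(x,w)$, with $x\in C\otimes\La$ and $w\in W(L)$ elliptic fixing $x$, modulo $W(L)$ and $C\otimes\La_L$. Since $H^0_c(S_L\times BS_L)=\Q$, it suffices to embed $\C[\mathcal E_L]$ in $\C[\pi_0P_L]$ equivariantly.

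Regard $x$ as a pair $(s_1,s_2)$ in $T$, and put $H=Z_L(x)$. The stabilizer of $x$ in $W(L)$ is $W^\circ\rtimes\pi_0H$, where $W^\circ$ is the Weyl group of $H^\circ$. For a parameter $(x,s_3,\varphi)$, let $\delta$ be the component of $s_3$ in $H$, and $\B_\nu$ the Springer fiber for $H^\circ$. Given a function $\phi$ on $\mathcal E_L$, extended by zero to non-elliptic elements, put
$$\Psi\phi(x,s_3,\varphi)=\operatorname{tr}\bigl(\eta\,s_3\mid H^*(\B_\nu)\bigr),\qquad\eta=\sum_{w\in W^\circ}\phi(x,w\delta)\,w.$$
Put $\Psi\phi=0$ when $(s_1,s_2)$ is not conjugate into $T$. This function is invariant under $L$ and $A_L$, and $\Psi$ commutes with $W_L$.

We claim that $\Psi\phi$ vanishes on parameters that are not discrete. Such a parameter is centralized by a one-dimensional torus $S\subset L'$. The module $H^*_S(\B_\nu)$ is free over $H^*(BS)$, and carries a natural action of $\C[\ft]\rtimes W^\circ$ \cite{dlp,lus}. Specialize it at a nonzero $y\in\operatorname{Lie}S$, which does not alter the trace of $ws_3$. It splits into generalized eigenspaces for $\C[\ft]$, indexed by conjugates of $y$. The operator $ws_3$ permutes these by $w\delta$, which fixes none of them if it is elliptic. The claim follows.

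Now let $\phi\ne0$, and choose $x,\delta$ with $\eta\ne0$. Among the irreducible representations of $W^\circ$ on which $\eta$ is nonzero, choose one whose nilpotent orbit under the Springer correspondence is maximal. Since $\phi(x,-)$ is a class function, this representation is $\delta$-stable. So its orbit contains an element $\nu$ centralized by some $s_3\in\delta$.

By \cite{bm}, the constituents of $H^*(\B_\nu)$ belong to larger orbits, except for the top cohomology $\bigoplus_\rho V_{\nu,\rho}\otimes\rho$. Here $\rho$ runs over distinct irreducible representations of $\pi_0Z_{H^\circ}(\nu)$. The operator $\eta s_3$ commutes with $W^\circ$, vanishes on the constituents for larger orbits, and is a nonzero element of $\bigoplus\operatorname{End}\rho$ on the top cohomology. Multiplying $s_3$ by a suitable element of $Z_{H^\circ}(\nu)$ thus makes its trace nonzero. Within its component of $Z_H(\nu)$, we may take $s_3$ semisimple and commuting with $\varphi$. So $\Psi\phi\ne0$.

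The proof of the main theorem of \cite{t} shows that the summands for $G$ and $\hat G$ are isomorphic. By Theorem \eqref{coh} all the Hodge structures involved are semisimple, so the complements are isomorphic too. \fp

In type $A$ the relation can be seen in a formula. For a partition $\alpha$ of $n$, let $\alpha_i$ be the number of parts equal to $i$, and $\gamma(\alpha)$ the greatest common divisor of the parts.

\begin{st}{Theorem}
Let $n=kl$ and $G=\SL(n)/\Z_k$. Then
$$E(I\M(G))=\frac1{E(C)}\sum_\alpha\tau_{k,l}(\gamma(\alpha))\prod_iE(\operatorname{Sym}^{\alpha_i}C),$$
where $\tau_{k,l}(\gamma)=\#\{(m,e)\in\Z_\gamma^3\times\Z_\gamma^3\mid km=le=0,\ m\times e=0\}$.
\end{st}

\pf For the Levi subgroup of type $\alpha$, the groups $F_L$ and $\hat F_L$ of \S4 are the $k$-torsion and $l$-torsion in $\Z_\gamma$. They map to the center $\Z_i$ of each factor by multiplication by $i/\gamma$. These multipliers have no common divisor. So by \eqref{typeA}, $V_{m,e}(\tilde L)$ is a line if the cross product $m\times e$ vanishes, and is zero otherwise. The group $W_L=\prod S_{\alpha_i}$ permutes equal one-dimensional tensor factors, so it acts trivially. Finally $(\La_L\otimes\Q)\oplus\Q$ is the permutation representation of $W_L$. Now apply Theorem \eqref{coh}. \fp

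Keep only the terms with $m_3=e_3=0$, that is, those with trivial topological type and trivial $B$-field. After multiplication by $(uv)^{n-1}$ as in \eqref{orb}, what remains is exactly the formula of \cite[\S7]{t} for $A=T^*C$.

\section{Closing remarks}

\begin{rk}{Abelian surfaces}
The theorem of \cite{t} holds also on an abelian surface $A$, but its extension to the stack of all semistable bundles with vanishing rational characteristic classes does not. Such bundles are classified as in \S2, with four compact elements and two nilpotents, all commuting. Each contributes to the $E$-polynomial of the inertia stack the number of conjugacy classes of components of its automorphism group.

For $\SL(2)$, the bundles that are not polystable form sixteen projective lines, each counted twice. The total is $E(A/{\pm1})+32(uv+1)$. For $\PGL(2)$ there is one such line, counted once. There are also $15$ bundles with automorphism group $\mathrm O(2)$, and $35$ with automorphism group $\Z_2^2$. The total is $E(A/{\pm1})+uv+156$.
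\end{rk}

\begin{rk}{The loop stack of Higgs bundles}
A Higgs bundle on $C$ is semistable exactly when its underlying bundle is \cite{fgn}, so the derived stack of them is $T^*\M(G)$. Its loop stack is the $(-1)$-shifted cotangent stack of the loop stack of $\M(G)$. The latter is quasi-smooth of virtual dimension zero, with truncation $I\M(G)$. By Kinjo's dimensional reduction \cite{kinjo}, the vanishing cycle cohomology of such a shifted cotangent stack, for its canonical orientation, is the Borel--Moore homology of the base. So Theorem \eqref{main} also says that the loop stacks of semistable Higgs bundles for $G$ and $\hat G$ have the same Donaldson--Thomas cohomology in every degree.
\end{rk}

\begin{rk}{What remains}
We have not treated the Betti counterpart, the vanishing cycle cohomology of the character stack of the 3-torus, although Proposition \eqref{key} should supply its combinatorial content. Also, our isomorphisms come from counting and are not canonical. It would be good to construct them from a Fourier--Mukai kernel, uniformly in the root system.
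\end{rk}

\end{document}
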